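# Energy and Squeezing of the Radiation from a Switched Semi-transparent Mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eternally accelerated semi-transparent mirror emits squeezed radiation of infinite energy. We consider a mirror that is switched on during an interval $\delta$ of advanced time, by an arbitrary mechanism, and find how little energy it can radiate. Let $R$ be the final reflection coefficient, and suppose that no quadrature variance falls more than a fraction $\sigma$ below the shot noise. We prove that the least energy is $R/(24\pi\delta\ln\Lambda)$ to leading order in large $\Lambda=\min(\sigma,\sqrt R)/R$. Without a limit on squeezing this becomes the non-perturbative law $R/[12\pi\delta\ln(1/R)]$. For every transmission amplitude $t$, we show that $\sigma\ge(1-t)/2$, with equality for a monotone ramp. Finally, we show that a firewall need not be squeezed, and we find the exact energy below which it must be.

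## I. Introduction

A mirror that moves, or whose reflectivity changes, creates particles from the vacuum [1]. Su, Ho, Mann and Ralph [2] described a uniformly accelerated semi-transparent mirror by a quantum circuit, valid at any reflectivity, and discovered that its radiation is squeezed. They traced the squeezing to the loss of correlations across the horizon and conjectured that firewalls [3,4] are squeezed too; see also Ref. [5]. Their mirror acts forever, and its total radiated energy diverges. They left finite-time switching for future work.

Particular switching protocols have been studied both perturbatively [6] and exactly [7,8]. Later versions of the circuit model let the interaction act on a single wave packet [9], which makes the energy finite [10]. Less is known about arbitrary protocols. Hotta [11] obtained the lower bound $1/(12\pi t_s)$ per polarization for switching between perfect reflection and perfect transmission in a time $t_s$. Rashkov [12] derived a similar bound for product states, under a finite-energy hypothesis. Both concern a complete cut of the correlations, and neither involves squeezing.

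Here we optimize over all protocols for a partially reflecting mirror. Our main result, Theorem 1, gives the least radiated energy at a given amount of squeezing, with matching upper and lower bounds. It is a two-sided version of the problem of completing a state at minimum energy [13]. The proof uses the Unruh modes of the switching interval [14] and a quantitative form of the Reeh–Schlieder property [15]. Related ideas have been used to approximate given states by local operations [16].

Section II fixes the notation and Sec. III introduces the circuits. We find the radiated energy in Sec. IV and the unavoidable squeezing in Sec. V. Section VI treats firewalls, and Sec. VII concludes. We set $\hbar=c=1$.

## II. Currents and diamond modes

Consider the left-moving current $j=\partial_V\Phi$ of a massless scalar field in $1+1$ dimensions. Let $x$ be the advanced time $V$ measured from the start of the switching. In all proofs we use units with $\delta=1$ and write
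$$G=(0,1),\qquad I_-=(-\infty,0],\qquad I_+=[1,\infty),\qquad I=I_-\cup I_+ .$$

Put $j(f)=\int fj\,dx$ and $\hat f(k)=\int fe^{-ikx}dx$. Let $P$ and $Q$ project onto $k>0$ and $k<0$. A function $g\in PL^2$ is analytic in the upper half-plane, and $j(g)$ annihilates the vacuum. We call such a $g$ an *annihilator*. Define
$$\|f\|_*^2=\frac1{4\pi}\int|k||\hat f|^2dk=\frac1{4\pi}\iint\frac{|f(x)-f(y)|^2}{(x-y)^2}\,dx\,dy .\tag{1}$$
Test functions belong to the space $\mathcal H$ with norm $\|f\|_{\mathcal H}^2=\|f\|_2^2+\|f\|_*^2$. The commutator is
$$[j(f),j(h)]=\tfrac i2\{f,h\},\qquad \{f,h\}=\int fh'\,dx ,\tag{2}$$
and $|\{f,h\}|\le2\|f\|_*\|h\|_*$.

A state enters only through its covariance $W(f,h)=\langle j(f)^\dagger j(h)\rangle$. We take the mean to vanish, since a mean only adds energy, and write $W[f]=W(f,f)$. The vacuum has the kernel $W_0=-1/[4\pi(x-y-i0)^2]$, so that $W_0[f]=\|Qf\|_*^2$. The difference $w=W-W_0$ is real and symmetric. States need not be Gaussian or pure.

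The energy and the *squeezing depth* are
$$E=\int_0^\infty k\langle a_k^\dagger a_k\rangle dk=2\sum_nW[g_n],\qquad \sigma=\sup_{f\ \rm real}\Big(1-\frac{W[f]}{W_0[f]}\Big),\tag{3}$$
where $g_n$ is an orthonormal basis of $PL^2$. Thus $1-\sigma$ is the least quadrature variance among all Minkowski wave packets, in shot-noise units. A state is squeezed when $\sigma>0$. We consider only states of finite energy.

For real $f,h$ we have
$$|w(f,h)|\le\sqrt{E\,W[h]}\;\|f\|_2,\qquad W[f]\le2W_0[f]+E\|f\|_2^2,\tag{4}$$
$$|w[f]|\le\sigma W_0[f]+E\|f\|_2^2 .\tag{5}$$
To see this, write $f=g+\bar g$ with $g=Pf$. Then $w(h,f)=2\,{\rm Re}\,W(h,g)$ and $W[g]\le E\|g\|_2^2/2$. The Cauchy–Schwarz inequality gives the first part of (4), and the second part follows on taking $h=f$. The conjugate quadrature $\tilde f=i(g-\bar g)$ satisfies $W_0[\tilde f]=W_0[f]$ and $w[f]+w[\tilde f]=4W[g]$. Applying the definition of $\sigma$ to $f$ and $\tilde f$ gives (5).

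We shall use the diamond modes of $G$, normalized in $L^2$:
$$u_\kappa(x)=\frac{c_\kappa}{\sqrt{x(x-1)}}\Big(\frac{x-1}{x}\Big)^{i\kappa},\qquad c_\kappa^2=\frac1{2\pi(1+e^{-2\pi\kappa})},\qquad\kappa\in\mathbb R .\tag{6}$$
They are boundary values from the upper half-plane, with $u_\kappa\sim c_\kappa/x$ at infinity. The map $x\mapsto(x-1)/x$ turns them into the Mellin basis, so they form a complete $\delta$-normalized set in $PL^2$.

On $G$ their modulus is $c_\kappa e^{-\pi\kappa}/\sqrt{x(1-x)}$, and the functions $\sqrt{1+e^{2\pi\kappa}}\,u_\kappa1_G$ form a complete $\delta$-normalized set in $L^2(G)$. Let $\Pi$ project onto $\kappa<K$, and define
$$\mathcal Kf=\int_{-\infty}^Kd\kappa\,(1+e^{2\pi\kappa})\,u_\kappa\langle u_\kappa1_G,f\rangle .\tag{7}$$
This operator reads $f$ only on $G$ and has norm $\sqrt{1+e^{2\pi K}}$. It satisfies $\mathcal Kg=\Pi g$ for every annihilator $g$.

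Finally, let $m=1$ or $m=x(x-1)/(x-\frac12+\frac i2)^2$. Appendix A shows that, as $\kappa\to+\infty$,
$$2\,{\rm Re}\int_{I_-}\!dx\int_{I_+}\!dy\,\frac{\overline{(mu_\kappa)(x)}\,(mu_\kappa)(y)}{4\pi(x-y)^2}=\frac1{24\pi^2\kappa^2}+O(\kappa^{-3}).\tag{8}$$

## III. Circuit model

### A. General formalism

Let the mirror be transparent before the switching and have a frequency-independent transmission amplitude $t\in[0,1)$ afterwards. The outgoing current is then
$$j_{\rm out}=j_1\ \text{ on }I_-,\qquad j_{\rm out}=t\,j_1+\sqrt R\,j_2\ \text{ on }I_+,\qquad R=1-t^2 .$$
Here $j_1$ is the incoming left-mover and $j_2$ is the reflected right-mover.

For uniform acceleration $a$, the reflection $U=-1/(a^2V)$ is a Möbius map, so $j_1$ and $j_2$ are independent vacuum currents. Switching between proper times $\tau_1$ and $\tau_2$ corresponds to $\delta=(e^{a\tau_2}-e^{a\tau_1})/a$.

Put $\epsilon=1-t$. Whatever happens during the switching, the output obeys
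$$w=0\ \text{ on }I_-\times I_-\text{ and }I_+\times I_+,\qquad w(x,y)=\frac{\epsilon}{4\pi(x-y)^2}\ \text{ on }I_-\times I_+ .\tag{9}$$
We call any finite-energy state satisfying (9) a *switching state*.

To construct such states, let $\theta(x)$ be a Lipschitz function equal to $0$ on $I_-$ and to $r=\arccos t$ on $I_+$. Let $T$ and $X$ be real linear operators that read $f$ only on $G$, with $Tf$ supported in $G$. Put $S=1-T$ and
$$j_{\rm out}(f)=j_1(\cos\theta\,Sf-\sin\theta\,Xf)+j_2(\sin\theta\,Sf+\cos\theta\,Xf).\tag{10}$$
This output has the required form on $I$. By (2), it has the correct commutator exactly when
$$\{Tf,h\}+\{f,Th\}=\{Tf,Th\}+\{Xf,Xh\}+\int\theta'\,(Xf\,Sh-Sf\,Xh)\,dx .\tag{11}$$

### B. Circuit model for a ramp

The choice $T=X=0$ solves (11) and describes a beamsplitter whose angle is ramped. Equation (1) gives
$$w(x,y)=\frac{1-\cos[\theta(x)-\theta(y)]}{4\pi(x-y)^2}.\tag{12}$$
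For a real Lipschitz function $u$ that is constant on each of $I_\pm$, Fourier transformation gives
$$\sum_n\|Q(ug_n)\|_*^2=\frac1{16\pi}\int u'^2dx .\tag{13}$$
Hence $E=\int\theta'^2dx/8\pi$. The best ramp is linear, with $E=r^2/(8\pi\delta)$. For a weak mirror this is approximately $R/(8\pi\delta)$.

## IV. Radiation from a switched mirror

Let $\mathcal E(R,\sigma)$ be the infimum of the energy over switching states of depth at most $\sigma$.

**Theorem 1.** *Put $\Lambda=\min(\sigma,\sqrt R)/R$. As $\Lambda\to\infty$, uniformly in $R$ and $\sigma$,*
$$\mathcal E(R,\sigma)=\frac{R}{24\pi\delta\ln\Lambda}\left[1+O\!\left(\frac{\ln\ln\Lambda}{\ln\Lambda}\right)\right].\tag{14}$$
*In particular, with unrestricted squeezing, $\mathcal E(R,1)\sim R/[12\pi\delta\ln(1/R)]$ as $R\to0$.*

Note that $R\le\Lambda^{-2}$, so that $\epsilon=\frac R2[1+O(\Lambda^{-2})]$. Below, $\lesssim$ denotes an inequality up to a constant independent of $R$, $\sigma$ and $\kappa$.

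### A. Lower bound

We may assume $E\le R$, since otherwise there is nothing to prove. Equation (4) then bounds the form $w$ on $\mathcal H$ by a multiple of $\sqrt R$, and (5) bounds it by a multiple of $\sigma$. Therefore
$$|w(f,h)|\lesssim R\Lambda\,\|f\|_{\mathcal H}\|h\|_{\mathcal H}.\tag{15}$$

Take $g_\kappa=mu_\kappa$, with the second choice of $m$ in (8). This $m$ is analytic and bounded by one in the upper half-plane, so multiplication by $m$ is a contraction on $PL^2$. It follows from (3) that
$$E\ge2\int W[g_\kappa]\,d\kappa .$$

Split $g_\kappa=p+q$, with $p=g_\kappa1_I$ and $q=g_\kappa1_G$. Both pieces vanish like a square root at the ends of $G$, and their derivatives lie in $L^{3/2}$. The Hausdorff–Young inequality then gives, for $\kappa\ge1$,
$$\|g_\kappa\|_{\mathcal H}\lesssim\kappa,\qquad\|q\|_{\mathcal H}\lesssim\kappa e^{-\pi\kappa}.$$

Since $g_\kappa$ is an annihilator,
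$$W[g_\kappa]=w[g_\kappa]=w[p]+2\,{\rm Re}\,w(g_\kappa,q)-w[q].$$
The first term is fixed by (9), whatever the protocol. Using (8) and (15),
$$W[g_\kappa]=\frac{\epsilon}{24\pi^2\kappa^2}+O(R\kappa^{-3})+O(R\Lambda\kappa^2e^{-\pi\kappa}).$$
Integrate over $\kappa>K=(\ln\Lambda+5\ln\ln\Lambda)/\pi$. The result is
$$E\ge\frac{\epsilon}{12\pi^2K}-O(R/K^2),$$
which is the lower bound in (14).

### B. A circuit that reaches the bound

Fix a smooth function $\chi$ rising from $0$ on $I_-$ to $1$ on $I_+$, and set $\theta=r\chi$. To first order in $r$, the ramp radiates the amplitude $rHg$ into the mode $g$, where
$$Hg=Q(\chi g).$$
Equation (7) reconstructs the part $\kappa<K$ of $g$ from its values in $G$, so we can use $X$ to cancel that part of the radiation. Choose
$$Xf=-r\big(H\mathcal Kf+\overline{H\mathcal K\bar f}\,\big),\qquad n=\lceil8\ln(1/r)\rceil,\qquad re^{\pi K}=\eta=n^{-4}.\tag{16}$$
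For an annihilator $g$ this gives $QXg=-rH\Pi g$.

Appendix B shows that, for small $r$, Eq. (11) has an exact solution $T$ for which
$$\sqrt{E/2}=r\,\|H(1-\Pi)\|_{\rm HS}+O(rn^{-2}).\tag{17}$$
The Hilbert–Schmidt norm here is taken from $PL^2$ to $\|\cdot\|_*$.

Expanding (12) to order $r^2$ shows that $H^\dagger H$ has the kernel
$$\frac{[\chi(x)-\chi(y)]^2}{8\pi(x-y)^2}.$$
Its matrix elements between the $u_\kappa$ converge absolutely and are continuous, so its trace over $\kappa>K$ is the integral of the diagonal. The region $I\times I$ contributes half of (8) with $m=1$, and the rest contributes $O(e^{-\pi\kappa})$. Thus
$$\|H(1-\Pi)\|_{\rm HS}^2=\frac1{48\pi^2K}+O(K^{-2}).$$
Since $\pi K=\ln(1/r)-4\ln n$ and $r^2=R+O(R^2)$, we obtain
$$E=\frac{R}{12\pi\ln(1/R)}\left[1+O\!\left(\frac{\ln\ln(1/R)}{\ln(1/R)}\right)\right].\tag{18}$$
Appendix C shows that this state has depth at most $\sqrt R$ when $R$ is small.

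### C. Limited squeezing

Build the preceding circuit for the stronger mirror $R_1=4/\Lambda^2$, and call its output $W_0+w_1$. Put $\lambda=\epsilon/\epsilon_1\le1$. Then $W_0+\lambda w_1$ is a switching state for the mirror $R$. It can be produced by placing the circuit in one arm, of weight $\lambda$, of an otherwise transparent Mach–Zehnder interferometer.

Its depth is at most $\lambda\sqrt{R_1}\le R\Lambda\le\sigma$. Its energy is $\lambda$ times (18) evaluated at $R_1$, which is the right side of (14). This completes the proof of Theorem 1. ∎

The same dilution shows that $\mathcal E(R,1)/\epsilon$ is nondecreasing in $\epsilon$, and the linear ramp bounds it by $\pi/(32\delta)$. Hence, for *all* $0<R\le1$, $\mathcal E(R,1)$ lies between two positive constant multiples of $R/[\delta\ln(2/R)]$. The eternal mirror is the limit $\delta\to0$, so no choice of protocol removes the divergence found in Ref. [2].

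## V. Squeezing from switched mirrors

For broad wave packets, Ref. [2] reported minimum variances that approach $0.5$. The following result explains this value and extends it to every $t$ and every switching time.

**Theorem 2.** *Every switching state has $\sigma\ge(1-t)/2$. Equality holds for every monotone ramp.*

*Proof.* Let $f=f_-+f_+$ be odd about $x=\frac12$, with $f_+=\phi(\ln(x-\frac12))$. Take $\phi(u)=\phi_0(u/L)$, where $\phi_0$ is real, smooth and supported in $(1,2)$. In the variable $u$, Eq. (1) gives
$$W_0[f_\pm]=\frac1{4\pi}\int\phi^2du+O(1/L),\qquad W_0(f_-,f_+)=\frac1{4\pi}\iint\frac{\phi(u)\phi(v)\,du\,dv}{4\cosh^2\frac{u-v}2}.$$
The ratio of these two quantities tends to one as $L\to\infty$. By (9),
$$\frac{w[f]}{W_0[f]}=-\frac{2\epsilon\,W_0(f_-,f_+)}{W_0[f]}\longrightarrow-\frac\epsilon2 .$$

For a monotone ramp, the numerator of (12) lies between $0$ and $\epsilon$. Inserting $f(x)f(y)\ge-[f(x)-f(y)]^2/4$ and using (1) gives $w[f]\ge-\frac\epsilon2W_0[f]$ for every real $f$. ∎

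The proof also applies when $\theta$ is a step, which describes the eternal mirror with constant reflectivity. For a perfect mirror the least variance is exactly $1/2$.

For a weak mirror, a ramp has the least possible depth, about $R/4$, but radiates at least $\frac32\ln(1/R)$ times the minimum energy to leading order. By Theorem 1, a protocol that is asymptotically optimal in energy needs depth at least $R^{1/2+o(1)}$. More generally, as long as $\sigma\le\sqrt R$, saving a large factor $F$ relative to the best ramp requires $\ln(\sigma/R)\ge[1+o(1)]F/3$.

## VI. Is a firewall squeezed?

A firewall may disturb the field on both sides of the cut. We therefore keep only the second condition in (9), that the correlations between $I_-$ and $I_+$ are multiplied by $t$. Call such a state a *firewall of width $\delta$*. For $t=0$ it is a finite-width version of the state proposed by Louko [4].

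**Theorem 3.**

*(a) A firewall that agrees with the vacuum on one of $I_\pm$ is squeezed.*

*(b) Unsqueezed firewalls exist, and their minimum energy is exactly*
$$E_{\rm cl}=\frac{1-t}{4\pi\delta}.\tag{19}$$

*(c) For every $t\in[0,1)$ there are firewalls with $E<E_{\rm cl}$, and all of them are squeezed.*

*Proof.* A state is unsqueezed exactly when $w\ge0$. If such a $w$ vanishes on one half-line, the Cauchy–Schwarz inequality makes its cross terms vanish. This contradicts $\epsilon>0$ and proves (a).

If $w\ge0$, then $w$ is a positive operator on $L^2$, and (3) reads $E={\rm tr}\,w$. Let $\phi$ be real and supported in $I_+$, and let $\check\phi$ be its reflection about $x=\frac12$. Positivity gives $w[\phi]+w[\check\phi]\ge2w(\phi,\check\phi)$.

Sum this over an orthonormal basis of $L^2(I_+)$. The right side becomes twice the trace of the operator with kernel
$$\frac{\epsilon}{4\pi(1+u+v)^2}=\frac\epsilon{4\pi}\int_0^\infty k\,e^{-k(1+u+v)}dk,\qquad u,v>0 .$$
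This operator is positive and has trace $\epsilon/8\pi$, so $E\ge\epsilon/4\pi$. Equality holds for
$$w(x,y)=\frac{\epsilon\,1_I(x)\,1_I(y)}{4\pi\big(|x-\frac12|+|y-\frac12|\big)^2}.\tag{20}$$
This kernel is positive by the same integral representation, and it has the required cross terms. It describes a Gaussian mixture of coherent states. This proves (b).

For (c), take (20) with $t=0$ and replace each test function $f$ by $f\circ\varphi$. Here $\varphi(x)=x+s\xi(x)$, with $\xi$ smooth and compactly supported in $(1,\infty)$. The commutator is preserved and the two half-lines remain uncorrelated.

The vacuum part of the state acquires the moving-mirror energy [1], which is $O(s^2)$. The energy of the noise becomes $\int w(x,x)\,dx/\varphi'(x)$. Since $w(x,x)$ is not constant on $I_+$, a suitable $\xi$ lowers the total at first order in $s$. Mixing this state with the vacuum, with weight $\epsilon$, gives an example for every $t$. By (b), any state below the threshold is squeezed. ∎

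For a two-dimensional black hole, the outgoing field is the same current in the Kruskal coordinate, and Hawking's state is its vacuum. Theorem 3 therefore applies to a layer containing the horizon, with $E$ the Kruskal null energy. In this setting the conjecture of Ref. [2] holds if the exterior is undisturbed or if $E<E_{\rm cl}$. Without some such condition it is false, as (20) shows.

## VII. Conclusions

We have found the least energy that a weak mirror must radiate when it is switched on in a finite time, and how that energy depends on the squeezing allowed. Operations within the switching interval can cancel the radiation in diamond modes up to $\kappa\approx(\ln\Lambda)/\pi$. The higher modes are exponentially small in that interval, and their energy produces the factor $1/\ln\Lambda$. No expansion in powers of $R$ captures this behavior.

The results have three limitations. First, the constant in (14) is sharp only for large $\Lambda$; for $R$ of order one we have determined only the order of magnitude. Second, we count the radiation on one side of a mirror whose final reflectivity does not depend on frequency. Third, the optimal circuit uses input from outside the switching interval, so it represents an extended apparatus with an auxiliary vacuum port. The lower bound also holds for pointlike causal mirrors, but we have not shown that they can attain it.

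## Appendix A: High-frequency limit of the diamond modes

On $I$, put $s=\ln[x/(x-1)]$, so that $I_\pm$ corresponds to $\pm s>0$. Then
$$u_\kappa=2c_\kappa\sinh(s/2)\,e^{-i\kappa s},\qquad\frac{dx\,dx'}{(x-x')^2}=\frac{ds\,ds'}{4\sinh^2\frac{s-s'}2}.$$
The multiplier is $m=1$ or $m=[\cosh(s/2)+i\sinh(s/2)]^{-2}$. The left side of (8) equals
$$-\frac{c_\kappa^2}{2\pi}\,{\rm Re}\int_0^\infty\psi(z)e^{-i\kappa z}dz,$$
where
$$\psi(z)=\frac1{\sinh^2(z/2)}\int_0^z\overline{m(-s)}\,m(z-s)\sinh\frac s2\,\sinh\frac{z-s}2\,ds .$$
The function $\psi$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives. Near zero, $\psi(z)=z/6+O(z^2)$. Integration by parts gives $-1/(6\kappa^2)+O(\kappa^{-3})$ for its Fourier integral. Since $c_\kappa^2\to1/2\pi$ exponentially fast, (8) follows.

## Appendix B: Construction of the circuit

**Preliminary estimates.** Define
$$\|h\|_Y^2=\|h\|_*^2+\int\frac{|h|^2}{1+|x|}\,dx .$$
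By (1), multiplication by a smooth function $u$ that is constant on each of $I_\pm$ has norm $\lesssim\|u\|_\infty+\|u'\|_\infty$ on $Y$.

On annihilators $H=[Q,\chi]$, whose kernel has modulus $|\chi(x)-\chi(y)|/(2\pi|x-y|)$. The square of this kernel, integrated over $y$, is $\lesssim(1+|x|)^{-1}$. Together with (13), this shows that $H$ is Hilbert–Schmidt from $PL^2$ to $Y$. It is also bounded on $L^2$, so $Xf\in\mathcal H$.

Let $1$ denote the constant function on $G$. The beta integral gives $|\langle u_\kappa1_G,1\rangle|=\pi c_\kappa e^{-\pi\kappa}/\cosh\pi\kappa$, and hence $\|\mathcal K1\|_2^2=\ln(1+e^{2\pi K})$. Therefore
$$\|X\|_{{\rm HS}(L^2\to Y)}\lesssim\eta,\qquad\|X1\|_Y\lesssim r\sqrt n .\tag{B1}$$

**Solving the commutator equation.** Let $D=\partial T$. It acts on $L^2(G)$ and must take values in functions of mean zero. We recover $T$ from $D$ by integration. Equation (11) becomes $D-D^{\mathsf T}=B$, where
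$$B=T^{\mathsf T}D+X^{\mathsf T}\partial X+X^{\mathsf T}\theta'S-S^{\mathsf T}\theta'X\tag{B2}$$
is antisymmetric. Let $e$ project onto the constants in $L^2(G)$. Since $eBe=0$, it suffices to solve
$$D=\tfrac12(B+Be-eB).\tag{B3}$$
The right side automatically takes values in functions of mean zero.

By (B1) and $r\le\eta$, the right side of (B3) maps a Hilbert–Schmidt ball of radius $O(\eta^2)$ into itself, with Lipschitz constant $O(\eta^2)$. For small $r$ it has a real fixed point, which solves (11) exactly and satisfies $\|D\|_{\rm HS}\lesssim\eta^2$.

Equation (B3) gives $D1=B1$. Applying (B2) to $1$ and absorbing the first term yields
$$\|D1\|_2=\|B1\|_2\lesssim\sqrt n\,r\eta .\tag{B4}$$

**Particle creation by $T$.** For a real operator $A$ on $L^2$, put $\beta(A)=\|QAP\|_{\rm HS}$. Then
$$\beta(A^{\mathsf T})=\beta(A),\qquad\beta(A_1A_2)\le\|A_1\|\beta(A_2)+\beta(A_1)\|A_2\|.$$
Let $b=\|QTP\|_{{\rm HS}(L^2\to\mathcal H)}$. We first show that
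$$b\lesssim n^{3/2}\beta(D)+r^4 .\tag{B5}$$

If $v=Df$, the Fourier transform of $Tf$ is $\hat v(k)/ik$. For $k\le-1$ it is bounded by $|\hat v(k)|$. For $-1\le k\le0$ it is bounded by $\sup_{[-1,0]}|\hat v'|$, because $\hat v(0)=0$.

Put $\rho=1-[x/(x+2i)]^n$. On $G$ we have $|\rho^2-1|\lesssim2^{-n}\le r^4$, and everywhere $|\rho|\le\min(2,2n/|x|)$. For $k\le0$, the function $xe^{-ikx}\rho^2$ is an annihilator of $L^2$ norm $\lesssim n^{3/2}$. Its integral against $v$ depends only on $Qv$. Hence
$$|\hat v'(k)|\lesssim n^{3/2}\|Qv\|_2+r^4\|v\|_2 .$$
Summing over a basis of annihilators proves (B5).

For an annihilator $g$,
$$Xg=-rH\Pi g-r\,\overline{H\mathcal K\bar g}.$$
The first term lies in $QL^2$ and has Hilbert–Schmidt size $O(r)$. The second lies in $PL^2$ and has size $O(\eta)$. The bracket (2) vanishes on two functions of the same type, so $\beta(X^{\mathsf T}\partial X)\lesssim r\eta$. The two terms of (B2) containing $\theta'$ have Hilbert–Schmidt norm $O(r\eta)$. With (B3) and (B4), this gives
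$$\beta(D)\lesssim\eta^2[\beta(D)+b]+\sqrt n\,r\eta .$$
Since $\eta^2n^{3/2}\to0$, we can use (B5) and absorb the first term. We conclude that
$$b\lesssim n^2r\eta=rn^{-2}.\tag{B6}$$

**Energy.** For an annihilator $g$, $W[g]$ is the sum of the squared $*$-norms of the $Q$-parts of the two test functions in (10). These parts are
$$Q(\cos\theta\,g)-Q(\cos\theta\,Tg)-Q(\sin\theta\,Xg)$$
and
$$rH(1-\Pi)g+Q\big[(\sin\theta-r\chi)g-\sin\theta\,Tg+(\cos\theta-1)Xg\big].$$
By (13), (B1) and (B6), every term except $rH(1-\Pi)$ has Hilbert–Schmidt norm $O(rn^{-2})$. This proves (17).

## Appendix C: Squeezing depth of the circuit

Write $\tilde O$ for bounds that hold up to a power of $n$. Let $f$ be real, smooth and compactly supported, with $W_0[f]=1$. We may assume $W[f]\le1$.

**Reduction to a function that is constant on $G$.** Let $\ell$ be the mean of $f$ on $G$. Put $f_0=\zeta(f-\ell)$, where $\zeta$ is a fixed smooth bump equal to one on $G$. Equation (1) gives $\|f_0\|_{\mathcal H}\lesssim1$. The function $h=f-f_0$ equals $\ell$ on $G$ and has $\|h\|_*\lesssim1$. By (4),
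$$w[f]=w[h]+O(\sqrt E).\tag{C1}$$
Put $\nu=\|\chi h\|_*$. Since $\{h,\chi h\}=\ell^2/2$, we have $\ell^2\lesssim\nu$.

By (B1) and (B4), the two test functions that (10) assigns to $h$ are
$$h-\epsilon\chi h-\ell\,T1+\ell e_1,\qquad\sqrt R\,\chi h+\ell e_2,$$
with $\|e_1\|_*=\tilde O(r^2)$ and $\|e_2\|_*=\tilde O(r)$. It follows that
$$2w[h]\ge\tfrac R2\nu^2-2\ell\,(h,T1)_*-\tilde O(r^2)\,(\nu+|\ell|+\ell^2).\tag{C2}$$

**The term $(h,T1)_*$.** For a real function $z$ that vanishes on $G$, Eq. (1) gives
$$(z,T1)_*=\int_Iz\,\omega\,dx,\qquad\omega(x)=-\frac1{2\pi}\int_G\frac{(T1)(y)}{(x-y)^2}\,dy .$$
First take $z$ smooth and compactly supported in the interior of $I$, and put $g=Pz$. Then $(z,T1)_*=-{\rm Im}\int g\,D1\,dx$.

On $G$ we have $\bar g=-g$, so $Xg$ and $Tg$ are purely imaginary. Each is therefore at most twice its $Q$-part in norm, and so is $\tilde O(r)\|g\|_2$. Since $D1=B1$,
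$$\int g\,D1\,dx=\{Tg,T1\}+\{Xg,X1\}+\int\theta'(Xg\,S1-Sg\,X1)\,dx=\tilde O(r^2)\|g\|_2 .$$
Hence $\|\omega\|_{L^2(I)}=\tilde O(r^2)$.

We also have $|\omega(x)|\le\tilde O(r)/x^2$ for $|x|\ge2$. Splitting the integral at $|x|=r^{-2/3}$ gives
$$\|(1+|x|)\,\omega\|_{L^2(I)}=\tilde O(r^{4/3}).$$
Now take $z=h-\ell$. By (1), $\int z^2dx/(1+x^2)\lesssim1$, and therefore $(h,T1)_*=\tilde O(r^{4/3})$.

**Conclusion.** Insert this bound and $\ell^2\lesssim\nu$ into (C2). Young's inequality gives
$$\tilde O(r^{4/3})\sqrt\nu\le\tfrac R4\nu^2+\tilde O(r^{10/9}),\qquad\tilde O(r^2)(\nu+\sqrt\nu)\le\tfrac R4\nu^2+\tilde O(r^2).$$
Thus $w[h]\ge-\tilde O(r^{10/9})$. By (18), $\sqrt E=o(r)$, so (C1) gives $w[f]\ge-o(r)$ uniformly in $f$. The depth is therefore at most $\sqrt R$ for all sufficiently small $R$.
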